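\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\run}{\operatorname{run}}
\newcommand{\pgag}{\textsc{Point Guard Art Gallery}}

\title{The Art Gallery Problem Is $\exists\mathbb R$-Complete\\ for Monotone Orthogonal Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The art gallery problem asks for the fewest points that together see a given polygon. On general simple polygons it is $\ER$-complete, and $W[1]$-hard when parameterized by the number of guards. On a histogram it is solvable in linear time. We prove that both kinds of hardness already hold for two histograms glued along their bases. In particular, the problem is $\ER$-complete for orthogonal polygons, for $x$-monotone polygons, and for polygons that are both. This remains true if only the boundary has to be seen.
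\end{abstract}

\section{Introduction}

A point of a simple polygon $\PP$ \emph{sees} another one if the segment joining them does not leave $\PP$. In \pgag{} we are given $\PP$ and an integer $k$, and we ask whether some $k$ points of $\PP$, the \emph{guards}, together see all of $\PP$. The question goes back to Klee; its early history is told in~\cite{ORourke}.

For general simple polygons, every approach to an efficient exact algorithm has met a lower bound. The problem is NP-hard~\cite{Aggarwal,LeeLin}. A polygon with $n$ vertices can be handled in time $n^{O(k)}$~\cite{EfratHarPeled}, but Bonnet and Miltzow~\cite{BM} showed that the problem is $W[1]$-hard with parameter $k$. Abrahamsen, Adamaszek and Miltzow~\cite{AAM} showed that it is complete for $\ER$, the class of problems that reduce to solving polynomial systems over the reals (see~\cite{Compendium}). Stade~\cite{Stade} extended this to the variant in which only the boundary must be seen. All three constructions use slanted pockets that point in many directions. One may therefore hope that the difficulty disappears for better-behaved polygons.

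The two classical restrictions are \emph{orthogonal} polygons, whose edges are axis-parallel, and \emph{$x$-monotone} polygons, which meet every vertical line in a connected set. The problem is NP-hard on each class separately~\cite{SchuchardtHecker,KN12}, and each class contains polygons that need irrational guards~\cite{Irrational}. On the other hand, several nearby problems are much easier than $\ER$. Monotone polygons admit a constant-factor approximation~\cite{KN13}. Guarding a terrain is NP-hard~\cite{KingKrohn}, also for orthogonal terrains~\cite{BG}, but it belongs to NP even when guards are placed continuously~\cite{FHKS}. Orthogonal polygons can be guarded optimally in polynomial time under rectangular visibility~\cite{WormanKeil}. Finally, Daescu et al.~\cite{Daescu} solve the problem in linear time on monotone polygons in which one of the two chains is a single edge, and so on histograms. See~\cite{MondalDasRoy} for recent exact algorithms of this kind.

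To our knowledge, $\ER$-hardness was known neither for orthogonal nor for monotone polygons, and even NP-hardness was not known for polygons that are both. We settle these questions together. A \emph{double histogram} is the closed region between the graphs of two step functions on a common interval, where the two graphs are strictly separated by a horizontal line. It is simple, orthogonal and $x$-monotone.

\begin{theorem}[Real hardness]\label{thm:real}
\pgag{} is $\ER$-complete on double histograms.
\end{theorem}

\begin{theorem}[Parameterized hardness]\label{thm:param}
\pgag{} on double histograms is $W[1]$-hard when parameterized by the number of guards.
\end{theorem}

Both hardness results also hold when only the boundary has to be seen. They carry the hardness results of~\cite{AAM}, \cite{Stade} and the $W[1]$-hardness for point guards of~\cite{BM} over to a very small class, by one reduction. The class is sharp in the following sense: if either step function is constant, the algorithm of~\cite{Daescu} applies. Unless $\mathrm{NP}=\ER$, Theorem~\ref{thm:real} also rules out computing, in polynomial time, a finite set of candidate positions that contains an optimal solution.

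Our reduction increases the parameter polynomially, so it does not give the nearly tight exponent obtained in~\cite{BM} for general simple polygons. It also says nothing about vertex guards.

\section{Proof Ideas}

Every point of a double histogram sees a whole vertical segment. A pocket therefore cannot be aimed at a chosen place, and its walls cannot be tilted. We have only one gadget, a small rectangular \emph{well} in the floor or the ceiling. One guard on its left and one on its right cover it exactly when they look into it steeply enough, and this is one inequality (Lemma~\ref{lem:well}). The well is the simplest case of the nooks of~\cite{AAM}. Three difficulties have to be overcome.

The first is \emph{signs}. Put the ceiling at height $1$. If guards move along fixed lines, all ceiling wells give linear inequalities in the quantities $1/(1-y)$. However, all of them prefer the guards to be low. We keep a guard above a slanted line, its \emph{fence}. When the guard slides up the fence it also moves sideways, and a well lying over the fence is then seen more steeply. Two fences that lean across each other give a linear inequality of the opposite sign, with any coefficients we like. We call this a \emph{cell}.

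The second is \emph{nonlinearity}. As in~\cite{Stade}, we let one guard move in two dimensions and constrain it from three directions. Two of its wells are in the ceiling and one is in the floor. With the right proportions they express exactly $z\leqslant xy$. We call this a \emph{gate}.

The third is \emph{routing}. A well that links two distant guards must be hidden from all guards between them. We put the guards in tiny pits whose rims limit their view, much as bumps do in a terrain~\cite{KingKrohn}. A link can have its well next to its left end or next to its right end. Links of the same kind must be nested or disjoint, but links of different kinds never interfere. So we get the two pages of a book embedding, which suffice for any planar system of constraints.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the starting problem and analyzes a well. Section~\ref{sec:system} turns the starting problem into a two-page system of cells and gates. Section~\ref{sec:polygon} realizes such a system by a double histogram. Section~\ref{sec:main} derives Theorems~\ref{thm:real} and~\ref{thm:param}.

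\section{Preliminaries}\label{sec:prelim}

Polygons are closed sets, so a line of sight may touch the boundary. Coordinates are rational and written in binary. All constants hidden in $O$, $\Omega$ and $\Theta$ are absolute.

\medskip\noindent\textbf{The starting problem.}
A \emph{formula} $\Phi$ has real variables ranging over $[1/2,2]$ and equations of the forms $\xi+\eta=\zeta$ and $\xi\eta=1$. In addition, a variable may have a \emph{list}: a nonempty finite set of rationals in $[1/2,2]$ from which its value must be taken. The \emph{order} of $\Phi$ is the number of variables plus the number of equations. The lengths of the lists do not count towards it. When every list is $\{1\}$, satisfiability is the problem ETR-INV.

\begin{theorem}[\cite{AAM}]\label{thm:aam}
ETR-INV is $\ER$-complete, and \pgag{} belongs to $\ER$.
\end{theorem}

\noindent\textbf{Wells.}
A \emph{well} is an axis-parallel rectangle attached from outside to the relative interior of a horizontal edge. The side along which it is attached is its \emph{mouth}, the endpoints of the mouth are its \emph{rims}, and the opposite side is its \emph{end}. Its \emph{strip} is the closed vertical strip that it spans. Its \emph{capacity} is its width divided by its depth.

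Let $p$ lie outside the strip, with the line of the mouth strictly separating $p$ from the end. The \emph{run} of $p$ at the well is the horizontal distance from $p$ to the nearer rim, divided by the vertical distance. Any point outside the strip that sees a point of the end does so through the mouth, so its run is defined and positive.

\begin{lemma}\label{lem:well}
Consider a well, and points $p$ and $p'$ to the left and to the right of its strip.
\begin{enumerate}
\item[(a)] If $p$ and $p'$ both see the whole mouth and $\run(p)+\run(p')$ is at most the capacity, then together they see the whole well.
\item[(b)] If $p$ and $p'$ see a common point of the end, then $\run(p)+\run(p')$ is at most the capacity.
\item[(c)] If finitely many guards, none in the strip, see the whole end, then some point of the end is seen both by a guard on the left and by a guard on the right.
\end{enumerate}
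\end{lemma}

\begin{proof}
Let the well have width $\delta$ and depth $D$. Let $q$ be the point of the well at depth $t$ and at distance $s$ from the left wall. The segment $pq$ passes through the mouth if and only if $s\geqslant t\run(p)$. The segment $p'q$ does so if and only if $\delta-s\geqslant t\run(p')$. Under the hypothesis of (a) we have $t(\run(p)+\run(p'))\leqslant\delta$, so one of these conditions holds. For (b), add the two conditions with $t=D$.

For (c), the parts of the end seen from the left and from the right are closed sets that cover the end. The first misses the left corner and the second misses the right corner. So both are nonempty, and they meet because the end is connected.
\end{proof}

\section{Hardness of two-page systems}\label{sec:system}

A \emph{layout} consists of \emph{blocks} numbered $1,\dots,N$ and a set of \emph{arcs}. Each block is a \emph{cell} or a \emph{gate}. A cell has one upper \emph{port} and one lower port. A gate has two upper ports $X,Y$ and one lower port $S$. An arc joins two upper ports or two lower ports of different blocks. It is called upper or lower accordingly, and we write it $(i,j)$, where $i<j$ are its blocks. We require the following.
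\begin{enumerate}
\item[(L1)] No two upper arcs $(i,j)$, $(i',j')$ satisfy $i<i'<j<j'$, and neither do two lower arcs.
\item[(L2)] If block $j$ is a gate, then blocks $j-2$, $j-1$, $j+1$ are cells. The gate has exactly three arcs: $(j-2,j)$ at $X$, $(j-1,j)$ at $Y$, and $(j,j+1)$ at $S$.
\item[(L3)] Every component of the graph of ports and arcs is a path with at most two arcs. A component containing a port of a gate is a single arc.
\end{enumerate}
A \emph{two-page system} is a layout in which every cell carries a nonempty finite set of rational triples $(\lambda,\mu,c)$. Here $\lambda,\mu>0$ and $\lambda+\mu=1$, and the triples of one cell have distinct $\lambda$. A \emph{solution} gives each port $p$ a real value $w(p)$ such that
\begin{align}
w(p)+w(q)&\leqslant 0 &&\text{for every arc with ports $p,q$},\label{eq:arc}\\
\lambda\,w(\text{upper})+\mu\,w(\text{lower})&\geqslant c &&\text{for every triple of every cell},\label{eq:cell}\\
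1-w(X)&\leqslant(1+w(Y))(1+w(S)) &&\text{for every gate}.\label{eq:gate}
\end{align}

The next lemma combines known ideas in the form we need. Shrinking the range of the variables is done in~\cite{Toolbox,MS}. The crossing gadget is a multiplicative, one-sided version of that of~\cite{DKMR}.

\begin{lemma}\label{lem:system}
From a formula $\Phi$ of order $m\geqslant1$ one can compute in polynomial time a layout with $m^{O(1)}$ blocks, at least one of them a cell. Given also a sufficiently small rational $\theta>0$, one can compute in polynomial time a system $\Sigma$ on this layout, with $|c|=O(\theta)$ in every triple, such that:
\begin{enumerate}
\item[(i)] if $\Phi$ is satisfiable, then $\Sigma$ has a solution with all values $O(\theta)$ in absolute value;
\item[(ii)] if $\Sigma$ has a solution with all values in $[-1/2,1/2]$, then $\Phi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
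We first rewrite $\Phi$ using two kinds of constraints. A \emph{product} is an inequality $z\leqslant xy$ or $z\geqslant xy$. A \emph{linear constraint} is a nonempty family of inequalities
\[\pm\lambda(x-1)\pm\mu(y-1)\geqslant c\]
with the same variables and signs, where the triples $(\lambda,\mu,c)$ are as in a cell and $|c|=O(\theta)$. Taking $y=x$ gives a bound on one variable, and an equation is two constraints. After each step, every positive solution will yield a solution of $\Phi$, and every solution of $\Phi$ will yield a solution with all values $1\pm O(\theta)$.

\medskip\noindent\textbf{Moving close to $1$.}
Represent each variable $\xi$ by $x=1+\theta\xi$, with $1+\theta/2\leqslant x\leqslant1+2\theta$. Consider an equation of $\Phi$ in which $\xi,\eta,\zeta$ are represented by $x,y,z$. Introduce new variables $t,s,h$ with
\[x=ty,\qquad s=(1+t)/2,\qquad h=sy,\]
so that $2h-1=1+\theta(\xi+\eta)$. The equation $\xi+\eta=\zeta$ becomes $z=2h-1$. The equation $\xi\eta=1$ becomes $p=xy$ and $p=2h-1+\theta^2$, with a new variable $p$.

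Suppose that a list restricts $x$ to values $a_1<\dots<a_r$. We add $a_1\leqslant x\leqslant a_r$. If $r\geqslant2$, we also add a new variable $y$, the product $y\leqslant x\cdot x$, and the single linear constraint
\[(y-1)-(a_l+a_{l+1})(x-1)\geqslant-(a_l-1)(a_{l+1}-1)\qquad(1\leqslant l<r),\]
suitably normalized. These imply $(x-a_l)(x-a_{l+1})\geqslant0$ for all $l$, so $x$ is one of the $a_l$. Conversely, $x=a_l$ and $y=a_l^2$ satisfy them. So far there are $O(m)$ variables and constraints.

\medskip\noindent\textbf{Removing crossings.}
The incidence graph has one edge for each occurrence of a variable in a constraint. On positive values, each constraint is monotone in each occurrence. Call the occurrence \emph{positive} if increasing it helps the constraint, and \emph{negative} otherwise. A positive occurrence may be replaced by a new variable required to be at most the old one, and a negative occurrence by one required to be at least the old one.

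Draw the graph with $O(m^2)$ crossings, each involving two edges. Use the replacement repeatedly to turn each edge into a chain of inequalities, with a new variable on either side of each crossing. At a crossing, two inequalities $x\leqslant x'$ and $y\leqslant y'$ now cross. Replace them by a new variable $z$ and the products
\[xy\leqslant z,\qquad z\leqslant x'y,\qquad z\leqslant xy'.\]
These imply the two inequalities, and they hold when $x'=x$, $y'=y$, $z=xy$. Put $z$ at the crossing and the products in three of the four quadrants around it. The incidence graph is now planar.

\medskip\noindent\textbf{Simplifying the constraints.}
Replace each product $xy\leqslant z$ by new variables $u,u',y'$ and
\[x\leqslant zu,\qquad u+u'\leqslant2,\qquad y'\leqslant u'y,\qquad y'\geqslant2y-1.\]
The last three give $2y-1\leqslant(2-u)y$, that is, $uy\leqslant1$. Hence $xy\leqslant z$. Conversely, take $u=1/y$, $u'=2-u$ and $y'=2y-1$. The new part can be drawn along the former edge to $y$, so planarity is kept.

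Next, replace each variable having $r$ occurrences by a cycle $x_1\leqslant\dots\leqslant x_r\leqslant x_1$, with one copy for each occurrence in the planar cyclic order. Now every product has the form $z\leqslant xy$, and every variable has three occurrences, not all of the same sign.

\medskip\noindent\textbf{The two pages.}
Take a planar polygonal drawing in which the vertices have distinct abscissae. Draw an $x$-monotone polygonal curve, the \emph{spine}, through all vertices, crossing edges transversally and $m^{O(1)}$ times. In a small disc around a vertex we may wind its edges around it, keeping their cyclic order, at the cost of $O(1)$ further crossings with the spine. We use this to arrange the following.
\begin{itemize}
\item At a variable, the edges of positive occurrences leave on one side of the spine and those of negative occurrences on the other.
\item At a linear constraint, the two edges leave on opposite sides.
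\item At a product $z\leqslant xy$, call the edge of $z$ the $X$-edge. Name the other two so that $X,Y,S$ is the counterclockwise order. The $X$-edge and the $Y$-edge leave upwards and come down at the two spine crossings just before the vertex, with the $X$-edge outermost. The $S$-edge leaves downwards and comes up at the crossing just after the vertex.
\end{itemize}
The blocks are the vertices and the crossings, in their order along the spine. Products become gates, and all other blocks become cells. The arcs are the pieces into which the spine cuts the edges. Conditions (L1) and (L2) hold by construction. Only ports of variables have more than one arc, they have at most two, and no arc joins two variables. Together with the arrangement at the products, this gives (L3). The layout does not depend on $\theta$.

The cell of a linear constraint carries the triples of that constraint, with $\lambda$ attached to the edge that leaves upwards. The cells of variables and of crossings carry the triple $(1/2,1/2,0)$.

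\medskip\noindent\textbf{Correctness.}
In the cell of a variable $x$, let $p$ be the port of the negative occurrences and $\bar p$ the other port. Given a solution of $\Sigma$ with values in $[-1/2,1/2]$, put $x=1+w(p)>0$. Then $w(\bar p)\geqslant1-x$ by~\eqref{eq:cell}. Follow an edge from $x$ to a constraint, applying~\eqref{eq:arc} and~\eqref{eq:cell} alternately. The port reached has value at most $x-1$ if the occurrence is positive, and at most $1-x$ if it is negative. Hence~\eqref{eq:cell} implies the linear constraints. For a product, \eqref{eq:gate} gives
\[z\leqslant1-w(X)\leqslant(1+w(Y))(1+w(S))\leqslant xy.\]
This proves (ii). For (i), set $w(p)=x-1$ and $w(\bar p)=1-x$, and propagate these values along the edges with equality.
\end{proof}

\section{Hardness of guarding double histograms}\label{sec:polygon}

This section proves the following reduction.

\begin{theorem}\label{thm:reduction}
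From a formula $\Phi$ of order $m\geqslant1$ one can compute in polynomial time a double histogram $\PP$ and an integer $K=m^{O(1)}$ with the following properties. If $\Phi$ is satisfiable, then $K$ points guard $\PP$. If at most $K$ points see all horizontal edges of $\PP$, then $\Phi$ is satisfiable.
\end{theorem}

\noindent\textbf{Specification of the distances.}
Take the layout of Lemma~\ref{lem:system}, and let $N$ be its number of blocks. With a sufficiently large absolute integer $c_0$, put
\[d=\frac1{c_0N},\qquad \eps=d^6,\qquad\theta=d^8.\]
Let $\Sigma$ be the system for this $\theta$. Let $\gamma$ be the least difference between two values of $\lambda$ in one cell, or $1$ if every cell has a single triple. Put $\delta=\gamma d^3$. Hidden constants do not depend on $c_0$. A point is \emph{near} another if their distance is $O(\eps)$.

\medskip\noindent\textbf{Construction.}
We start from the \emph{room} $[0,100(N+1)]\times[d,1]$. Its top side is the \emph{ceiling}. When we speak of block $i$, abscissae are measured from its \emph{center} $100i$. Each block has some intended guards, with the following \emph{nominal} positions:
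\begin{align*}
\text{cell:}&\quad L=(-2,0),\quad R=(2,0),\quad L'=(-3,1),\quad R'=(3,1);\\
\text{gate:}&\quad G=(-8d,0),\quad Z=(8d+\delta,0).
\end{align*}
Let $K\leqslant4N$ be their total number. We call $L'$ and $R'$ \emph{anchors} and the others \emph{low} guards. The guard $L$ represents the upper port of its cell and $R$ the lower port. The guard $G$ represents both $X$ and $Y$, and $Z$ represents $S$. A subscript indicates the block.

The polygon has four types of \emph{link wells}: arc wells, fence wells, gate wells and cell wells. Each has width $\delta$ and two \emph{designated} guards, one on either side. Except for cell wells, the depth is chosen so that the capacity equals the sum of the runs of the two nominal positions.

\emph{Arc wells.} Each arc gets a well in the ceiling, designated to the guards that represent its ports. Its position is as follows.
\begin{center}
\begin{tabular}{lll}
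arc & designated guards & position\\\hline
upper $(i,j)$, $j$ a cell & $L_i,\ L_j$ & right rim at $-20-\frac1{j-i}$ in block $j$\\
upper $(j-2,j)$, $j$ a gate & $L_{j-2},\ G_j$ & right rim at $-4$ in block $j$\\
upper $(j-1,j)$, $j$ a gate & $L_{j-1},\ G_j$ & right rim at $-16-8d$ in block $j$\\
lower $(i,j)$, $i$ a cell & $R_i,\ R_j$ & left rim at $20+\frac1{j-i}$ in block $i$\\
lower $(i,i+1)$, $i$ a gate & $Z_i,\ R_{i+1}$ & left rim at $4$ in block $i$
\end{tabular}
\end{center}
Any two of these wells are at distance at least $1/N^2-\delta$.

\emph{Pits.} Under each of $L$ and $R$, with nominal abscissa $x$, we attach to the room the \emph{pit}
\[[x-dh^-,\,x+dh^+]\times[-d,d].\]
The nominal position then sees exactly the part $[x-h^-,x+h^+]$ of the ceiling. We take $h^-=h^+=30$, with two exceptions. If there are upper arcs $(i,j)$ going right from cell $i$, we choose $h^+$ so that the view of $L_i$ ends $d^2$ beyond the rightmost of their wells. If there are lower arcs $(i,j)$ going left from cell $j$, we choose $h^-$ so that the view of $R_j$ ends $d^2$ beyond the leftmost of their wells. Since $h^\pm\leqslant100N$, all pits have width less than $1$.

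The two guards of a gate share the pit $[-30d,30d]\times[-d,d]$. Each of them sees the ceiling up to distance at least $21$, and less than $39$, on both sides of the center.

\emph{Fence wells.} In the bottom of the pit of $L$ we make a well with right rim $(-2-3d,-d)$, designated to $L'$ and $L$. The nominal run of $L$ there is $3$. The line $x=-2+3y$, which passes through this rim and the nominal position of $L$, is the \emph{fence} of $L$. The mirror image gives a well for $R$ and $R'$, and the fence $x=2-3y$ of $R$. See Figure~\ref{fig:cell}.

\emph{Gate wells.} In the bottom of the pit of a gate we make a well with mouth $[0,\delta]$, designated to $G$ and $Z$. Its capacity is $8+8=16$.

\emph{Column wells.} These have depth $1$ and are not link wells. Each guard gets one in the ceiling. With $x$ the nominal abscissa of the guard, its mouth is $[x-\eps,x+\eps]$ for $L,R,G$; it is $[x-\eps,x]$ for $L'$; and it is $[x,x+\eps]$ for $R'$ and $Z$. The guard $Z$ gets a second column well, in the bottom of its pit, with mouth $[x-\eps,x]$.

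The cell wells will be added once the values of the ports are defined.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.5cm,y=3cm]
\draw[very thick] (-4,1)--(-3.08,1)--(-3.08,1.3)--(-3,1.3)--(-3,1)--(-2.04,1)--(-2.04,1.3)--(-1.96,1.3)--(-1.96,1)--(0.1,1)--(0.1,1.04)--(0.26,1.04)--(0.26,1)--(1.96,1)--(1.96,1.3)--(2.04,1.3)--(2.04,1)--(3,1)--(3,1.3)--(3.08,1.3)--(3.08,1)--(4,1);
\foreach \s in {-1,1}{
\draw[very thick] (4*\s,0.1)--(2.9*\s,0.1)--(2.9*\s,-0.1)--(2.46*\s,-0.1)--(2.46*\s,-0.14)--(2.3*\s,-0.14)--(2.3*\s,-0.1)--(1.2*\s,-0.1)--(1.2*\s,0.1)--(0,0.1);
\draw[dashed] (2.3*\s,-0.1)--(-\s,1);
\draw[dotted] (2.46*\s,-0.1)--(3*\s,1);
\fill (2*\s,0) circle (2pt); \fill (3*\s,1) circle (2pt);}
\node at (-2.05,0.1) {$L$}; \node at (2.05,0.1) {$R$};
\node at (-3.25,0.9) {$L'$}; \node at (3.25,0.9) {$R'$};
\node at (0.18,1.13) {\small cell well};
\end{tikzpicture}
\caption{A cell, not to scale. The fences are dashed. Each anchor and fence well keep a low guard on or above its fence. The cell wells lie between the points where the two fences meet the ceiling.}
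\label{fig:cell}
\end{figure}

\begin{lemma}\label{lem:horizon}
Consider an arc well. A point near the nominal position of one of its designated guards sees its whole mouth. A point near the nominal position of a low guard lying strictly between the designated ones sees no point of its mouth.
\end{lemma}

\begin{proof}
Moving a point by $O(\eps)$ from a low nominal position moves the ends of its view of the ceiling by $O(\eps N/d)=O(d^4)$. The mouth lies at least $d^2$ inside the view of each designated guard. This proves the first statement.

For the second, consider an upper arc $(i,j)$. The low guards in question are $R_i$ and those of the blocks strictly between $i$ and $j$. The well lies more than $78$ to the right of the center of block $j-1$. So the only candidates for seeing it are guards $L_{i'}$, with $i<i'<j$, whose view was extended for an upper arc $(i',j')$. By (L1), $j'\leqslant j$. The well of $(i',j')$ lies to the left of the well of $(i,j)$. This is clear if $j'<j$, and it follows from the table if $j'=j$. The gap between the two wells is at least $1/N^2-\delta>2d^2$, so $L_{i'}$ does not see the mouth. Lower arcs are symmetric.
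\end{proof}

\noindent\textbf{The values of the ports.}
Call a placement of the low guards \emph{regular} if each is near its nominal position, every $L$ and $R$ is on its fence, and every $Z$ has its nominal abscissa. For a point of ordinate $y$ we write $v=1/(1-y)$. Nominally $v=1$.

We begin with a gate. Put $\alpha=4$ and $\beta=16+8d$, and let $\bar\alpha=\alpha/(1+d)$ and $\bar\beta=\beta/(1+d)$. Let $G$ be at $(x,y)$. Its runs at the wells of $X$ and $Y$ and at the gate well are
\[\rho_X=(x+\alpha)v,\qquad\rho_Y=(x+\beta)v,\qquad\rho=-x/(y+d).\]
With $\tau=(y+d)/(1-y)$, a direct computation gives
\[f_X:=\bar\alpha-\rho_X=\tau(\rho-\bar\alpha),\qquad f_Y:=\rho_Y-\bar\beta=\tau(\bar\beta-\rho).\]
Let $Z$ have ordinate $y'$, and define $v'$ and $\tau'$ from $y'$ in the same way. Then $\tau'=(1+d)v'-1$, and the run of $Z$ at the gate well is $\rho'=8d/(y'+d)$. Put
\[f_S:=\frac{(\beta-\alpha)\tau'}{8d}-1.\]
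The nominal values of these three quantities are
\[f_X^0=\frac{d(4+8d)}{1+d},\qquad f_Y^0=\frac{8d}{1+d},\qquad f_S^0=\frac12+d,\]
and they satisfy $f_X^0=f_Y^0f_S^0$. We define
\[w(X)=1-f_X/f_X^0,\qquad w(Y)=f_Y/f_Y^0-1,\qquad w(S)=f_S/f_S^0-1.\]

\begin{lemma}\label{lem:gate}
In a regular placement, $\rho+\rho'\leqslant16$ holds if and only if~\eqref{eq:gate} holds.
\end{lemma}

\begin{proof}
Since $\bar\beta=16-8d/(1+d)$, we have
\[\bar\beta-16+\rho'=8d\Bigl(\frac1{y'+d}-\frac1{1+d}\Bigr)=\frac{8d}{(1+d)\tau'}.\]
So $\rho+\rho'\leqslant16$ is equivalent to $\bar\beta-\rho\geqslant8d/((1+d)\tau')$. Both sides are positive in a regular placement. Hence this is equivalent to
\[\frac{f_X}{f_Y}=\frac{\bar\beta-\bar\alpha}{\bar\beta-\rho}-1\leqslant\frac{(\beta-\alpha)\tau'}{8d}-1=f_S.\]
As $f_Y>0$, dividing $f_X\leqslant f_Yf_S$ by $f_X^0=f_Y^0f_S^0$ gives~\eqref{eq:gate}.
\end{proof}

The run of $G$ at the well of $X$ exceeds its nominal value by $f_X^0w(X)$, and its run at the well of $Y$ by $f_Y^0w(Y)$. The run of $Z$ at the well of $S$ exceeds its nominal value by $(4-8d-\delta)(v'-1)$, which is a multiple of $w(S)$. In all three cases the factor is positive and $\Theta(d)$.

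Now consider a cell. On the fence of $L$ we have $x=1-3/v$. Take a ceiling well whose nearer rim has abscissa $r$. The run of $L$ there is $(1-r)v-3$ if the well is on its left, and $(r-1)v+3$ if the well is on its right. So the run exceeds its nominal value by
\begin{equation}\label{eq:run}
|r-1|\,(v-1)\quad\text{if $r<-2$ or $r>1$},\qquad\qquad-(1-r)(v-1)\quad\text{if $-2<r<1$}.
\end{equation}
The mirrored formulas hold for $R$. All arc wells fall under the first case, with a factor between $1$ and $O(N)$.

We define the value of a cell port as $w=(v-1)/s$, where $v$ belongs to its guard and $s>0$ is a \emph{scale} chosen for the port. At either end of an arc, the excess of the run is then a positive multiple of the value of the port. We choose the scales so that the two multiples are equal. This is possible by (L3). In a component containing a gate port, that port determines the scale at the other end, which is $\Theta(d)$. In any other component, we give scale $1$ to a port of maximum degree, and this determines the rest. All scales lie between $\Omega(d)$ and $O(1/d)$.

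\emph{Cell wells.} Let $(\lambda,\mu,c)$ be a triple of a cell whose ports have scales $s_L$ and $s_R$. Define
\begin{equation}\label{eq:a}
a=1-(2+\delta)\frac{\lambda s_R}{\lambda s_R+\mu s_L}\in(-1-\delta,1).
\end{equation}
Then $(1-a)s_L=\kappa\lambda$ and $(1+a+\delta)s_R=\kappa\mu$ for some positive $\kappa=O(1/d)$. We add a ceiling well with mouth $[a,a+\delta]$ and capacity $4-\delta-\kappa c$, designated to $L$ and $R$. Note that $|\kappa c|=O(\theta/d)\leqslant\eps$. By the second case of~\eqref{eq:run} and its mirror image, in a regular placement the two runs add up to
\begin{equation}\label{eq:cellsum}
4-\delta-\kappa\bigl(\lambda\,w(\text{upper})+\mu\,w(\text{lower})\bigr).
\end{equation}
With $\mu=1-\lambda$, the fraction in~\eqref{eq:a} has derivative at least $\min(s_L/s_R,s_R/s_L)=\Omega(d^2)$ in $\lambda$. So the values of $a$ in one cell differ by $\Omega(\gamma d^2)>\delta$, and the wells are disjoint.

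This completes $\PP$. It is a double histogram, since the line $y=1/2$ separates its floor from its ceiling. Every coordinate is obtained from $\Sigma$ by a constant number of arithmetic operations, so the construction takes polynomial time.

\begin{lemma}\label{lem:dictionary}
In a regular placement, all port values are $O(\eps/d)$ in absolute value. They solve $\Sigma$ if and only if, at every arc well, cell well and gate well, the runs of the designated guards add up to at most the capacity. Moreover, any port values that are $O(\theta)$ in absolute value come from a regular placement in which each low guard is within $\eps$ of its nominal position.
\end{lemma}

\begin{proof}
The bound on the values follows from their definitions and the bounds on the scales. The condition at an arc well is~\eqref{eq:arc}, by the choice of the scales. The condition at a cell well is~\eqref{eq:cell}, by~\eqref{eq:cellsum}. The condition at a gate well is~\eqref{eq:gate}, by Lemma~\ref{lem:gate}.

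For the last statement, the value of the port of $L$, $R$ or $Z$ determines $v$, and hence the position. The values $w(X)$ and $w(Y)$ determine $\rho_X$ and $\rho_Y$. These give the position of $G$ through $v=(\rho_Y-\rho_X)/(\beta-\alpha)$ and $x=\rho_X/v-\alpha$. Every displacement is $O(\theta/d)\leqslant\eps$.
\end{proof}

\noindent\textbf{Correctness.}
We start with the easier direction.

\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $K$ points guard $\PP$.
\end{lemma}

\begin{proof}
Take the solution of Lemma~\ref{lem:system}(i). Place the low guards as in Lemma~\ref{lem:dictionary}, and put the anchors at their nominal positions. Any anchor sees the whole room. Each pit is a rectangle that contains a guard. Each column well lies, together with its guard, in a rectangle contained in $\PP$.

For the link wells we apply Lemma~\ref{lem:well}(a). The inequality on the runs holds at arc, cell and gate wells by Lemma~\ref{lem:dictionary}. It holds with equality at fence wells, because $L$ and $R$ are on their fences. It remains to check that the designated guards see the mouths. For arc wells this is Lemma~\ref{lem:horizon}. The mouths of cell wells are well inside the views of $L$ and $R$. A low guard sees the whole bottom of its own pit. Finally, a segment from $L'$ to the mouth of its fence well crosses the line $y=d$ at an abscissa in $[-2-6d,-2]$, hence inside the opening of the pit. The same holds for $R'$.
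\end{proof}

For the other direction, fix a set of at most $K$ guards that sees all horizontal edges of $\PP$.

The end of a column well is seen only from inside the well, or along a line through its mouth. Such a line has $|\Delta x|\leqslant2\eps|\Delta y|$, and $\PP$ has height less than $4$. So the end is seen only from points whose abscissa is within $9\eps$ of the corresponding nominal abscissa. The $K$ nominal abscissae are at least $16d$ apart. Hence there is exactly one guard for each nominal position, and we call it by the same name.

This guard sees both corners of the end of each of its column wells, so it lies in their strips. Thus every guard is within $\eps$ of its nominal abscissa. More precisely, $L'$ has $x\leqslant-3$, $R'$ has $x\geqslant3$, and $Z$ has exactly its nominal abscissa. In particular, no guard lies in the strip of a link well.

By Lemma~\ref{lem:well}(c), each link well has a guard on its left and a guard on its right that see a common point of its end. Fix such a pair, and say that these two guards \emph{serve} the well. If a serving guard lies inside a column well, its \emph{serving point} is the point where its line of sight crosses the mouth of that column well. Otherwise its serving point is the guard itself. Serving points satisfy $-d\leqslant y\leqslant1$ and are within $\eps$ of the nominal abscissa. By Lemma~\ref{lem:well}(b), their runs add up to at most the capacity. Consequently,
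\begin{equation}\label{eq:dist}
\text{the abscissae of the two serving points differ by at most }\ \delta+(1+d)\cdot\text{capacity}.
\end{equation}
A guard that serves a ceiling well is not inside a column well of the ceiling. Likewise, a guard that serves a floor well is not inside a column well of the floor.

\begin{lemma}\label{lem:cells}
In every cell, $L$ and $R$ serve all cell wells, are near their nominal positions, and lie on or above their fences. No anchor serves a ceiling well.
\end{lemma}

\begin{proof}
Cell wells and fence wells have capacity at most $4+\eps$, so the bound in~\eqref{eq:dist} is less than $4.5$ for them. The guards of the cell have abscissae within $\eps$ of $-3,-2,2,3$, and all other guards are far away. So the cell wells are served by $L$ and $R$, and the fence wells by their designated guards. In particular, $L$ and $R$ are their own serving points.

The serving point of $L'$ has $x\leqslant-3$ and $y\leqslant1$. Its run at the fence well is therefore at least its nominal run. So the run of $L=(x,y)$ is at most $3$, that is,
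\[x+2+3d\leqslant3(y+d).\]
This says that $L$ is on or above its fence, and it gives $y\geqslant-\eps/3$. The same holds for $R$.

Now take one cell well. Its capacity is within $\eps$ of the sum of the two nominal runs, and each nominal run is at least $1/2$. By the lower bounds on the ordinates, each actual run is at least its nominal value minus $O(\eps)$. Hence each is also at most its nominal value plus $O(\eps)$. It follows that $L$ and $R$ have ordinates $O(\eps)$.

Consequently the run of $L$ at its fence well is at least $3-O(\eps/d)$. The run of the serving point of $L'$ thus exceeds its nominal value by $O(\eps/d)$ at most. So $L'$ has ordinate at least $1-O(\eps/d)$, and so does $R'$. An anchor is at horizontal distance at least $1$ from every link well of the ceiling. Its run at such a well, if defined, is $\Omega(d/\eps)$. This exceeds all capacities, which are $O(N)$.
\end{proof}

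\begin{lemma}\label{lem:gates}
In every gate, $G$ and $Z$ serve the gate well and are near their nominal positions.
\end{lemma}

\begin{proof}
Let the gate be block $j$. Its gate well has capacity $16$, so it is served by $G$ and $Z$ by~\eqref{eq:dist}.

The arc well of $X$ has capacity less than $202$. By~\eqref{eq:dist} and (L2), the guard serving it from the left belongs to cell $j-2$ or cell $j-1$. By Lemmas~\ref{lem:cells} and~\ref{lem:horizon}, it is $L_{j-2}$, whose run is within $O(\eps)$ of its nominal value. The serving point on the right therefore has run at most $4-8d+O(\eps)$. A serving point of $Z$, or of any guard further right, has run at least
\[(4+8d-\eps)/(1+d)>4.\]
So the well is served by $G$, and $G$ has ordinate at most $O(\eps)$.

The arc well of $S$ has capacity less than $102$. In the same way it is served from the right by $R_{j+1}$, so its left serving point has run at most $4-8d+O(\eps)$. A serving point of $G$, or of any guard further left, has run more than $4$. So the well is served by $Z$. Since $Z$ serves both a floor well and a ceiling well, it is its own serving point. Its ordinate is therefore at most $O(\eps)$.

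At the gate well, both runs are now at least $8-O(\eps/d)$. Their sum is at most $16$, so both are at most $8+O(\eps/d)$. Hence both ordinates are at least $-O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
One direction is Lemma~\ref{lem:complete}. For the other, we continue with the guards fixed above. All low guards are near their nominal positions, by Lemmas~\ref{lem:cells} and~\ref{lem:gates}.

We claim that every arc well is served by its designated guards. It is not served by an anchor. By Lemma~\ref{lem:horizon}, it is not served by a low guard between the designated ones. The run of a low guard at the well is within $O(\eps N)$ of its nominal run, which is its nominal horizontal distance to the nearer rim. If a guard further out than a designated one served the well, the two runs would add up to at least the capacity plus $16d-O(\eps N)$. This is impossible, and the claim follows.

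So at every arc well, cell well and gate well, the runs of the designated guards add up to at most the capacity. Move every $L$ and $R$ vertically down onto its fence. This does not increase any run at a ceiling well, and it does not affect the gate wells. The resulting placement is regular. By Lemma~\ref{lem:dictionary}, its port values solve $\Sigma$ and lie in $[-1/2,1/2]$. By Lemma~\ref{lem:system}(ii), $\Phi$ is satisfiable.
\end{proof}

\section{Real and parameterized hardness}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Apply Theorem~\ref{thm:reduction} to an instance of ETR-INV. By Theorem~\ref{thm:aam}, this shows $\ER$-hardness, and the problem belongs to $\ER$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
We reduce from \textsc{Multicolored Clique}, which is $W[1]$-hard with parameter $k$ (see~\cite{Cygan}). The input is a graph on $\{1,\dots,n\}$ with color classes $V_1,\dots,V_k$, and the question is whether some clique meets every class. We may assume that there is an edge between every two classes.

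We use the standard encoding of edges by a Sidon set. Put
\[\sigma(u)=\frac12+\frac{u+2nu^2}{6n^3}\in[1/2,1].\]
The sum $\sigma(u)+\sigma(u')$ determines $u+u'$ modulo $2n$, and hence $u+u'$ itself. It then determines $u^2+u'^2$, and so the pair $\{u,u'\}$.

Take a variable $\xi_i$ with list $\sigma(V_i)$ for each class. For $i<j$, take a variable $\zeta_{ij}$ and the equation $\xi_i+\xi_j=\zeta_{ij}$. The list of $\zeta_{ij}$ consists of the numbers $\sigma(u)+\sigma(u')$ for the edges $uu'$ between $V_i$ and $V_j$. This formula is satisfiable if and only if the clique exists. Its order is $O(k^2)$, so Theorem~\ref{thm:reduction} gives, in polynomial time, an equivalent double histogram with $k^{O(1)}$ guards.
\end{proof}

The converse direction of Theorem~\ref{thm:reduction} assumes only that the horizontal edges are seen. Both reductions therefore remain valid when the guards have to see just the boundary.

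\end{document}
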